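\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{\mathrm H}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Sparse triangular transports for Gaussian priors:\\
optimal rates and a threshold for the curse of dimension}
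\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Knothe--Rosenblatt transport between the standard Gaussian
measure on $\R^\N$ and a posterior measure. Suppose that the modes of the
prior decay like $j^{-\beta}$, $\beta>1$, and that the likelihood has a
controlled holomorphic extension of radius $R^{-\alpha}$ at distance $R$ from
the origin. For $\beta>1+\alpha/2$ we construct monotone triangular bijections
with $N$ polynomial coefficients and Hellinger error $N^{-\beta+1/2+o(1)}$.
They achieve the optimal exponent among all methods, both for encoding the
posterior and for learning it from samples. For $\beta<1+\alpha/2$ no method
achieves any algebraic rate. Neither a lower bound on the density nor
log-concavity is required. The convergence results apply to Darcy flow with a
log-normal permeability.
\end{abstract}

\section{Introduction}

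This paper is concerned with the cost of representing a posterior measure on a
function space by a transport map when the prior is Gaussian. Two tasks
motivate the question:
\begin{itemize}
\item \textbf{Log-normal groundwater flow.} The permeability of an aquifer is
modelled as $e^a$ with a Gaussian random field $a$. One wants to sample $a$
conditionally on noisy measurements of the pressure.
\item \textbf{Simulation-based inference.} From simulated pairs of data and
parameters, one wants to learn a single map that samples the posterior for
every value of the data.
\end{itemize}

Write the unknown, which lies in a Banach space $Y$, as
$a=\sum_{j\in\N}x_j\psi_j$ with independent standard normal $x_j$. The prior
is then the Gaussian product measure $\gamma$ on $\R^\N$, and the posterior
$\pi$ has a density
\begin{equation}\label{eq:f}
 \frac{\mathrm d\pi}{\mathrm d\gamma}(x)=f(x)
 =\ff\Big(\sum_{j\in\N}x_j\psi_j\Big),
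\end{equation}
where $\ff$ is the normalized likelihood; see \cite{DS}. The Knothe--Rosenblatt
(KR) transport is the monotone triangular map $T$ with $T_\sharp\gamma=\pi$.
Algorithms typically fit a sparse expansion to $T$ or to $S=T^{-1}$
\cite{MMPS,BMZ}. We ask how many terms are needed.

For measures on $[-1,1]^\N$, Zech and Marzouk \cite{ZM2}, building on
\cite{ZM1}, obtained the dimension-independent rate $N^{-1/p+1}$ when
$(\|\psi_j\|)_j\in\ell^p$ and $\ff$ is holomorphic with modulus bounded above
and below. They left the case of $\R^\N$ open. Westermann and Zech \cite{WZ}
gave a constructive theory on the cube, based on polynomial surrogates for
$\sqrt f$. With a Gaussian reference, the parametrization and training of
triangular maps in finite dimensions are analyzed in \cite{BMZ}. General
stability estimates are given in \cite{BHKMS}, and the error of reducing to
finitely many directions is studied in \cite{BHH}. Statistical rates are known
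for triangular maps in fixed dimension \cite{ISPH,WM}, and for optimal transport
maps in infinite dimensions under smoothness assumptions on the map itself
\cite{PI}. Sparse Hermite expansions of log-normal forward problems are well
understood \cite{BCDM,DNSZ}. However, the corresponding result for posterior
densities \cite[Thm.~5.2]{DNSZ} requires a uniformly bounded holomorphic forward
map, which excludes a log-normal permeability with a source term.

On $\R^\N$ a likelihood is typically not bounded below, and it may vary on ever
smaller scales far from the origin. We show that the first difficulty can be
overcome without loss in the exponent. The second produces a phase transition.
On one side of an explicit threshold, sparse triangular maps are optimal among
all methods. On the other side, every method suffers from the curse of
dimension. To our knowledge these are the first dimension-independent
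higher-order rates for sparse approximation of the KR transport under Gaussian
priors.

\subsection{Contributions and outline}

Sec.~\ref{sec:main} states the main result and verifies its hypothesis for
log-normal Darcy flow (Prop.~\ref{prop:darcy}). In Sec.~\ref{sec:KR} we recall
the KR transport and a variant of the parametrization in \cite{BMZ}.
Prop.~\ref{prop:stab} shows that the Kullback--Leibler (KL) divergence depends
quadratically on the parameters, with a constant that involves neither the
dimension nor a lower bound on $f$. In Sec.~\ref{sec:hol} we regularize the
target and determine domains of holomorphy for its transport. Convergence rates
for explicit ansatz spaces follow in Sec.~\ref{sec:conv}; see
Thm.~\ref{thm:conv} for $S$ and the pushforward measure, and
Cor.~\ref{cor:T} for $T$. Sec.~\ref{sec:opt} treats learning from samples and
the lower bounds. The proofs are collected in the appendix.

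\section{Main result}\label{sec:main}

We write $\gamma$ for the standard Gaussian measure on $\R^k$ or $\R^\N$, and
$x_{[k]}=(x_1,\dots,x_k)$. For a positive summable sequence $b$ set
$|x|_b=\sum_jb_j|x_j|$. This quantity has finite moments of all orders under
$\gamma$. For measures with densities $f$ and $f'$ let
\[
 \He^2(\pi,\pi')=\frac12\int(\sqrt f-\sqrt{f'})^2\dd\gamma,\qquad
 \KL(\pi\|\pi')=\int f\log\frac f{f'}\dd\gamma .
\]
The Hellinger distance $\He$ and the total variation distance are both bounded
by $\sqrt{\KL}$. The complexification $Y_\C$ of a real Banach space $Y$ carries
any norm that extends the norm of $Y$ and dominates the norms of the real and
imaginary parts.

\begin{assumption}\label{ass}
Let $\alpha\ge0$, $L\ge1$, and let $b$ be positive and summable. The probability
measure $\pi$ has the density \eqref{eq:f}, where
\begin{enumerate}[label=(\alph*)]
\item $Y$ is a real Banach space, $\|\psi_j\|\le b_j$, and $\ff:Y\to(0,L]$;
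\item for all $R\ge1$ and $a\in Y$ with $\|a\|\le R$, the function $\ff$ extends
holomorphically to the ball of radius $L^{-1}R^{-\alpha}$ around $a$ in $Y_\C$,
and on this ball
\[
 |\ff|\le L\big(\ff(a)+e^{-R^2}\big).
\]
\end{enumerate}
We denote the set of all such measures by $\cP=\cP(b,\alpha,L)$.
\end{assumption}

The direct analogue of the hypothesis in \cite{ZM2}, two-sided bounds on $|\ff|$
in a strip around $Y$, is a special case of $\alpha=0$. More generally, let
$\ff\propto e^{-V}$, where $V$ is bounded below on $Y$ and holomorphic in a strip
with $\|V'(z)\|\le C(1+\|z\|)^\alpha$. Then Assumption~\ref{ass} holds for large
$L$. With a suitable $\alpha$, this covers Gaussian noise and any forward map
that is holomorphic and of polynomial growth in a strip.

To compare with arbitrary methods we use
\[
 \cE_N=\inf_{|\mathcal M|\le2^N}\ \sup_{\pi\in\cP}\
 \min_{\pi'\in\mathcal M}\He^2(\pi,\pi'),\qquad
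 \cR_n=\inf_{\hat\pi}\ \sup_{\pi\in\cP}\ \E\,\He^2(\pi,\hat\pi).
\]
Here $\mathcal M$ is any set of probability measures, and $\hat\pi$ is any
estimator based on $n$ independent samples from $\pi$. Thus $\cE_N$ is a lower
bound for the worst-case error of every model that is stored in $N$ bits, such
as a normalizing flow or a tensor train.

\begin{theorem}\label{thm:main}
Let $\alpha\ge0$, $\beta>1$ and $b_j=j^{-\beta}$, and let $L$ be sufficiently
large depending on $\alpha$.
\begin{enumerate}[label=(\roman*)]
\item Let $\beta>1+\alpha/2$. For every $N$ there is a family of monotone
triangular bijections of $\R^\N$, parametrized by at most $N$ polynomial
coefficients, that contains for each $\pi\in\cP$ a map
$\tilde S=\tilde T^{-1}$ with
\[
 \frac12\sum_{k\in\N}\|S_k-\tilde S_k\|_{L^2(\pi)}^2
 \le\KL(\pi\|\tilde T_\sharp\gamma)\le N^{1-2\beta+o(1)},
\]
uniformly in $\pi$. Moreover
\[
 \cE_N=N^{1-2\beta+o(1)},\qquad \cR_n=n^{-1+\frac1{2\beta}+o(1)},
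\]
and both rates are attained by such maps with rounded coefficients.
\item Let $\beta<1+\alpha/2$ and $\frac{2\beta}{2+\alpha}<\vartheta<1$. Then for
all large $N$ and $n$
\[
 \cE_N\ge\exp\big(-(\log N)^\vartheta\big),\qquad
 \cR_n\ge\exp\big(-(\log n)^\vartheta\big).
\]
In particular, neither quantity decays at an algebraic rate.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Thms.~\ref{thm:conv} and \ref{thm:stat} for every
$b\in\ell^p$ with $p\le2/(2+\alpha)$. Thm.~\ref{thm:main} follows from them, on
letting $p\downarrow1/\beta$, and from the lower bounds in
Thm.~\ref{thm:lower}.

\begin{remark}
The exponent in (i) does not depend on $\alpha$, so the optimal Hellinger
exponent jumps from $\beta-\frac12$ to $0$ at the threshold. The location of the
jump can be understood as follows. For accuracy $e^{-R^2}$ one must resolve the
region $\|a\|\lesssim R$, where frequencies up to $R^2\cdot R^\alpha$ matter. The
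$J=R^{(2+\alpha)/\beta}$ coordinates with $R^{2+\alpha}b_j\ge1$ can then interact
freely, which costs a factor of about $2^J$. This is negligible compared with
every power of $e^{R^2}$ if $\beta>1+\alpha/2$, and exceeds every such power if
$\beta<1+\alpha/2$.
\end{remark}

\begin{example}[Log-normal Darcy flow]\label{ex:darcy}
Let $\D\subset\R^d$ be a bounded Lipschitz domain, $Y=L^\infty(\D)$,
$u_0\in H^1(\D)\cap L^\infty(\D)$ and $0\le q\in L^\infty(\D)$. For $a\in Y$ let
$u(a)$ be the weak solution of
\[
 -\operatorname{div}(e^a\nabla u)=q\ \text{ in }\D,\qquad
 u=u_0\ \text{ on }\partial\D.
\]
With weights $0\le o_i\in L^\infty(\D)$ set
$\cG(a)=(\int_\D o_iu(a))_{i=1}^m$. Given data $\varsigma\in\R^m$ and Gaussian
noise with positive definite covariance $\Gamma$, the likelihood is
$\ff\propto e^{-V}$ with
\[
 V(a)=\tfrac12(\cG(a)-\varsigma)^\top\Gamma^{-1}(\cG(a)-\varsigma).
\]
\end{example}

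The usual bounds on $\cG$ grow exponentially in $\|a\|$. Nevertheless the example
has a finite exponent $\alpha$.

\begin{proposition}\label{prop:darcy}
Let $\|\psi_j\|\le b_j$ with $b$ summable. The posterior in Ex.~\ref{ex:darcy}
satisfies Assumption~\ref{ass} for every $\alpha>3$ and some $L$. If $q=0$, it
does so for every $\alpha>1$.
\end{proposition}

Hence, if $\|\psi_j\|_{L^\infty}\le Cj^{-\beta}$, the Hellinger rate
$N^{-\beta+1/2+o(1)}$ holds for $\beta>5/2$, and for $\beta>3/2$ when the flow is
driven by the boundary data alone.

From now on $c$ and $C$ denote positive constants that may change from line to
line. Unless stated otherwise, they and all $o(\cdot)$ terms depend only on $b$,
$\alpha$, $L$ and the exponents $p$, $r$ below.

\section{The Knothe--Rosenblatt transport with Gaussian reference}\label{sec:KR}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution
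function. In this section $\pi$ is any probability measure with a density
$0<f\le L$ whose marginal densities
\[
 \hat f_0=1,\qquad \hat f_k(x_{[k]})=\int f(x_{[k]},y)\dd\gamma(y)
\]
are continuous. By dominated convergence this includes all $\pi\in\cP$. Set
\begin{equation}\label{eq:S}
 F_k(x_{[k]})=\int_{-\infty}^{x_k}
 \frac{\hat f_k(x_{[k-1]},t)}{\hat f_{k-1}(x_{[k-1]})}\dd\gamma(t),\qquad
 S_k=\Phi^{-1}\circ F_k .
\end{equation}
Each $S_k(x_{[k-1]},\cdot)$ is an increasing $C^1$ bijection of $\R$ that maps
the conditional law of $x_k$ to $\gamma$. Therefore $S=(S_k)_{k\in\N}$ is a
bijection of $\R^\N$ with $S_\sharp\pi=\gamma$, and $T=S^{-1}$ is the KR
transport; see \cite{BKM}.

We parametrize such maps by a softplus rectifier as in \cite{BMZ}, and add a
small constant to ensure surjectivity. For $\eta\in(0,\frac12]$ let
\[
 g(t)=\eta+(1-\eta)\log_2(1+2^t).
\]
Then $g(0)=1$, and both $g$ and $\log g$ are $1$-Lipschitz. A \emph{parameter} is
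a sequence $\theta=(P_k,Q_k)_{k\in\N}$ of continuous functions
$P_k\in L^2(\R^{k-1},\gamma)$ and $Q_k\in L^2(\R^k,\gamma)$. It defines
\begin{equation}\label{eq:param}
 S_k^\theta(x_{[k]})=P_k(x_{[k-1]})+\int_0^{x_k}g\big(Q_k(x_{[k-1]},t)\big)\dd t,
 \qquad T^\theta=(S^\theta)^{-1},\qquad \pi^\theta=T^\theta_\sharp\gamma .
\end{equation}
The map $S^\theta$ is always a monotone triangular bijection, and
$S^\theta_k=x_k$ if $P_k=Q_k=0$. To evaluate $T^\theta$ one solves one scalar
monotone equation for each remaining $k$. We put
$\|\theta\|^2=\sum_k(\|P_k\|^2_{L^2(\gamma)}+\|Q_k\|^2_{L^2(\gamma)})$.

The following identity goes back to Talagrand \cite{Tal}; see also \cite{BKM}.

\begin{lemma}\label{lem:ent}
With $\Psi(s)=s-1-\log s\ge0$, every parameter $\theta$ satisfies
\[
 \KL(\pi\|\pi^\theta)=\sum_{k\in\N}\int\Big[\frac12(S^\theta_k-S_k)^2
 +\Psi\Big(\frac{\partial_kS_k^\theta}{\partial_kS_k}\Big)\Big]\dd\pi .
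\]
\end{lemma}

The denominator $\partial_kS_k$ can be arbitrarily small. The next lemma shows
that this happens only where $\pi$ has correspondingly little mass.

\begin{lemma}\label{lem:diag}
For all $k\in\N$ we have $\partial_kS_k\ge\hat f_k/L$ on $\R^k$.
\end{lemma}

\begin{proposition}\label{prop:stab}
There is an absolute constant $C$ such that for all $\eta\in(0,\frac12]$ and all
parameters $\theta$, $\theta'$
\[
 \KL(\pi\|\pi^{\theta'})\le C\,\KL(\pi\|\pi^\theta)+CL\|\theta-\theta'\|^2 .
\]
\end{proposition}

It therefore suffices to find a measure close to $\pi$ whose parameter has a
sparse Hermite expansion.

\section{Analyticity of a regularized transport}\label{sec:hol}

Let $\pi\in\cP$ and $R\ge1$. Set $\delta=e^{-R^2}$ and $\eta=\delta^2$, and take
$R$ so large that $10\eta\le\delta/(L+1)$. Choose a smooth odd function $\chi$
with $0\le\chi'\le1$ that is the identity on $[0,4R]$, is constant on
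$[4R+1,\infty)$, and whose derivatives are bounded independently of $R$. We apply
$\chi$ to vectors entrywise and define the probability measure
\[
 \pi^R\propto h\,\gamma,\qquad h(x)=\delta+f(\chi(x)).
\]
Adding a small constant to a density is a familiar safeguard; see, e.g.,
\cite{CD}. The cutoff $\chi$ is not analytic, but this will do no harm, since we
differentiate only a bounded number of times in each variable.

\begin{lemma}\label{lem:reg}
We have $\KL(\pi\|\pi^R)\le C\delta$.
\end{lemma}

Let $S^R$ be the map \eqref{eq:S} for $\pi^R$. Lemma~\ref{lem:diag} gives
$\partial_kS_k^R\ge\delta/(L+1)\ge10\eta$. Hence $S^R$ has the form
\eqref{eq:param} with
\[
 P^R_k=S_k^R(\cdot,0),\qquad Q_k^R=g^{-1}(\partial_kS_k^R).
\]
The next result shows that these functions are of size $b_k$, up to powers of
$R+|x_k|$. No power of $1/\delta$ appears.

\begin{proposition}\label{prop:hol}
Let $r\in\N$. There are $c,C>0$ such that the following holds for all $k\in\N$
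and $x\in\R^{k-1}$. Set
$\Omega=\{\zeta\in\C^{k-1}:|\zeta-\chi(x)|_b<cR^{-\alpha}\}$. There are smooth
functions $\mathsf P$ on $\Omega$ and $\mathsf Q$ on $\Omega\times\R$,
holomorphic in $\zeta$, such that
\[
 P_k^R(x')=\mathsf P(\chi(x')),\qquad Q_k^R(x',t)=\mathsf Q(\chi(x'),t)
\]
for all $x'$ near $x$ and all $t\in\R$, and
\[
 |\mathsf P(\zeta)|\le Cb_kR^C,\qquad
 |\partial_t^i\mathsf Q(\zeta,t)|\le Cb_k(R+|t|)^C\quad(0\le i\le r).
\]
\end{proposition}

In particular $\theta^R=(P^R_k,Q^R_k)_k$ is a parameter, $\pi^{\theta^R}=\pi^R$,
and $\|\theta^R\|\le CR^C$.

\section{Convergence of the transport and of the pushforward measures}
\label{sec:conv}

Assume that
\begin{equation}\label{eq:p}
 b\in\ell^p(\N)\quad\text{for some}\quad0<p\le\frac2{2+\alpha},
\end{equation}
and fix an integer $r>2/p$. For small $\eps>0$ put $R=\sqrt{2\log(1/\eps)}$, so
that $\delta=\eps^2$ and $\eta=\eps^4$. For $\nu\in\N_0^k$ define
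\begin{equation}\label{eq:w}
 w_{k,\nu}=b_k(1+\nu_k)^{-r/2}\prod_{j<k,\ \nu_j\ne0}
 \min\{1,R^{2+\alpha}b_j\}\,\nu_j^{-r/2},\qquad
 \Lambda_{\eps,k}=\{\nu\in\N_0^k:w_{k,\nu}\ge\eps\}.
\end{equation}
These sets are downward closed, do not depend on $\pi$, and are empty if
$b_k<\eps$. Let $\Theta_\eps$ be the linear space of parameters with
\[
 Q_k\in\operatorname{span}\{x^\nu:\nu\in\Lambda_{\eps,k}\},\qquad
 P_k\in\operatorname{span}\{x^\nu:\nu\in\Lambda_{\eps,k},\ \nu_k=0\},
\]
and let $N_\eps$ be its dimension. By downward closedness, the monomials may be
replaced by the orthonormal Hermite polynomials $H_\nu$.

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:p}. Then $N_\eps\le\eps^{-p-o(1)}$ as $\eps\to0$. For
$\pi\in\cP$, the orthogonal projection $\theta_\eps$ of $\theta^R$ onto
$\Theta_\eps$ satisfies
\[
 \frac12\sum_{k\in\N}\|S_k-S_k^{\theta_\eps}\|^2_{L^2(\pi)}
 \le\KL(\pi\|\pi^{\theta_\eps})\le\eps^{2-p-o(1)} .
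\]
Consequently, $N$ coefficients suffice for the error $N^{-2/p+1+o(1)}$ in KL
divergence, and for the error $N^{-1/p+1/2+o(1)}$ in the Hellinger and total
variation distances.
\end{theorem}

The generated samples themselves converge at the same rate.

\begin{corollary}\label{cor:T}
In the setting of Thm.~\ref{thm:conv}, fix $\pi\in\cP$ and $s<1-p/2$, and let
$Z\sim\gamma$. Then, as $\eps\to0$,
\[
 \eps^{-s}\,\Big\|\sum_{j\in\N}\big(T_j(Z)-T_j^{\theta_\eps}(Z)\big)\psi_j\Big\|
 \le\eps^{-s}\,|T(Z)-T^{\theta_\eps}(Z)|_b\to0\quad\text{in probability.}
\]
\end{corollary}

\section{Learning from samples and lower bounds}\label{sec:opt}

Let $\Theta_\eps^\circ$ be the finite set of those $\theta\in\Theta_\eps$ whose
Hermite coefficients lie in $\eps^2\mathbb Z\cap[-\eps^{-1},\eps^{-1}]$.

\begin{theorem}\label{thm:stat}
Assume \eqref{eq:p}. Then $\log|\Theta_\eps^\circ|\le\eps^{-p-o(1)}$ and
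\[
 \sup_{\pi\in\cP}\ \min_{\theta\in\Theta^\circ_\eps}\KL(\pi\|\pi^\theta)
 \le\eps^{2-p-o(1)},
\]
so that $\cE_N\le N^{-2/p+1+o(1)}$. If $\eps=n^{-1/2}$ and $\hat\theta$ maximizes
the likelihood of $n$ independent samples from $\pi$ over $\Theta_\eps^\circ$,
then
\[
 \sup_{\pi\in\cP}\E\,\He^2(\pi,\pi^{\hat\theta})\le n^{-1+p/2+o(1)} .
\]
\end{theorem}

\begin{example}[Simulation-based inference]
Consider Ex.~\ref{ex:darcy} with $q=0$ and $\|\psi_j\|\le Cj^{-\beta}$,
$\beta>2$. Take $y=\frac12\Gamma^{-1/2}\varsigma$ as the first $m$ coordinates.
The joint law of $(y,x)$ has the density
\[
 2^m\exp\big(\tfrac12|y|^2-\tfrac12|2y-\Gamma^{-1/2}\cG(a)|^2\big),\qquad
 a=\textstyle\sum_jx_j\psi_j,
\]
with respect to $\gamma$. This density is bounded because $\cG$ is bounded on
$Y$. By \eqref{eq:Gdiff} with $W=1$, it satisfies Assumption~\ref{ass} on
$\R^m\times Y$ for every $\alpha>2$. Thus Thm.~\ref{thm:stat} applies to $n$
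simulated pairs. Fixing the first $m$ arguments of $S^{\hat\theta}$ gives an
approximate posterior for every $y$. By the triangle inequality, its squared
Hellinger error averaged over $y$ is at most four times that of the joint law.
In expectation it is therefore at most $n^{-1+1/(2\beta)+o(1)}$.
\end{example}

We turn to lower bounds. In operator learning, Lipschitz classes under Gaussian
measures admit no algebraic rate \cite{AGM}, whereas classes of holomorphic
operators have algebraic minimax rates \cite{HWZ}. The next theorem shows that
under a Gaussian measure the first behaviour also occurs for analytic densities.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge0$, $\beta>1$ and $b_j=j^{-\beta}$, and let $L$ be sufficiently
large depending on $\alpha$. Then for all large $N$ and $n$:
\begin{enumerate}[label=(\roman*)]
\item $\cE_N\ge cN^{1-2\beta}$ and $\cR_n\ge cn^{-1+1/(2\beta)}$;
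\item if $\frac{2\beta}{2+\alpha}<\vartheta<1$, then
$\cE_N\ge\exp(-(\log N)^\vartheta)$ and $\cR_n\ge\exp(-(\log n)^\vartheta)$.
\end{enumerate}
Both statements remain true if $\cP$ is restricted to densities with
$\frac12\le f\le\frac32$.
\end{theorem}

\section{Conclusions}

For Gaussian priors, the approximability of a class of posteriors is decided by
the decay of the prior modes and the growth exponent $\alpha$ of the likelihood.
Apart from the endpoint $\beta=1+\alpha/2$, which we do not settle, sparse
triangular maps achieve the optimal exponent whenever any method achieves a
positive one.

Several questions remain. We do not track the dependence of the constants on the
noise level, and we do not claim that the estimator in Thm.~\ref{thm:stat} can be
computed efficiently. The lower bounds concern the class $\cP$, so the conditions
$\beta>5/2$ and $\beta>3/2$ need not be sharp for Darcy flow itself. Finally,
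Prop.~\ref{prop:darcy} does not cover sources that change sign.

\appendix

\section{Proofs of Sec.~\ref{sec:main}}

\subsection{Prop.~\ref{prop:darcy}}

\begin{proof}
Constants may depend on all data of the example. By the complex Lax--Milgram
lemma, $\cG$ is holomorphic on $\{\|\operatorname{Im}a\|<3/2\}$, and
\begin{equation}\label{eq:LM}
 |\cG(a)|\le Ce^{2\|a\|}\qquad\text{if }\|\operatorname{Im}a\|\le1 .
\end{equation}

\textbf{Step 1.} We bound the logarithmic derivative of the observations for real
$a$. Let $u,v\in H_0^1(\D)$ solve the equation with zero boundary values and
right-hand sides $q$ and $o_i$, respectively. The maximum principle and
Stampacchia's estimate \cite[Ch.~8]{GT} give $0\le u,v\le Ce^{\|a\|}$. Put
\[
 W_i(a)=\int_\D o_iu=\int_\D qv\ge0,\qquad\text{so that}\qquad
 W_i'(a)z=-\int_\D ze^a\nabla u\cdot\nabla v .
\]
We use a logarithmic test function, as in Moser's proof of the Harnack
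inequality; see \cite{SRS} for related logarithmic bounds on electrical networks.
Testing the equation for $u$ with $(1+v)\log(1+u)\in H_0^1(\D)$ yields
\[
 \int_\D e^a\frac{1+v}{1+u}|\nabla u|^2+\int_\D e^a\log(1+u)\nabla u\cdot\nabla v
 =\int_\D q(1+v)\log(1+u)\le C(1+\|a\|)(1+W_i).
\]
By the equation for $v$, the second integral equals
$\int_\D o_i\int_0^u\log(1+s)\dd s\ge0$. So the first integral is at most
$C(1+\|a\|)(1+W_i)$. The same holds with $u$ and $v$ interchanged, and the
Cauchy--Schwarz inequality gives
\[
 \|W_i'(a)\|\le\int_\D e^a|\nabla u||\nabla v|\le C(1+\|a\|)(1+W_i(a)).
\]
Let $W=1+\sum_iW_i$. The maximum principle gives $|u(a)-u|\le\|u_0\|_{L^\infty}$.
Hence for real $a$
\begin{equation}\label{eq:W}
 cW(a)\le1+|\cG(a)|\le CW(a),\qquad\|(\log W)'(a)\|\le C(1+\|a\|).
\end{equation}

\textbf{Step 2.} We pass to complex arguments. Let $a$ be real with $\|a\|\le R$,
and set $\rho=1/(2R\log(eR))$. Let $z=z_1+\mathrm itz_2$ with $z_1,z_2\in Y$,
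$\|z_2\|=1$, $t\ge0$ and $\|z\|\le\rho$. The function
\[
 U(w)=\log\big(|\cG(a+z_1+wz_2)|/W(a)\big)
\]
is subharmonic near the closed unit disc. On the boundary of the upper half-disc
we have $U(w)\le C+CR|w|$. This follows from \eqref{eq:W} on the diameter and from
\eqref{eq:LM} on the arc. The harmonic function
\[
 2\operatorname{Im}w-\tfrac2\pi\operatorname{Im}\big(w\log(w/\mathrm i)\big)
\]
equals $|w|$ on the diameter and is at least $1$ on the arc. The maximum principle
therefore gives $U(\mathrm it)\le C+CRt\log(e/t)\le C$. Thus
$|\cG(a+z)|\le CW(a)$ for $\|z\|\le\rho$, and by the Schwarz lemma
\begin{equation}\label{eq:Gdiff}
 |\cG(a+z)-\cG(a)|\le CW(a)\|z\|/\rho\qquad(\|z\|\le\rho).
\end{equation}

\textbf{Step 3.} By \eqref{eq:W} we have $W(a)^2\le C(1+V(a))$, so
\eqref{eq:Gdiff} implies $|V(a+z)-V(a)|\le C(1+V(a))\|z\|/\rho$. For
$\|z\|\le c\rho R^{-2}$ we obtain
\[
 \operatorname{Re}V(a+z)\ge(1-R^{-2})V(a)-1\ge\min\{V(a),R^2\}-2 .
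\]
This is Assumption~\ref{ass}(b) for any $\alpha>3$. If $q=0$, then $W=1$ and
$|V(a+z)-V(a)|\le C$ for $\|z\|\le\rho$, so any $\alpha>1$ is admissible. Part (a)
holds because $V\ge0$ on $Y$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:KR}}

Throughout the appendix let $\tau(s)=\Phi(-|s|)$. We use Mills' inequality
\begin{equation}\label{eq:mills}
 c(1+|s|)\tau(s)\le\varphi(s)\le C(1+|s|)\tau(s),
\end{equation}
with absolute constants, and Hardy's inequality
\begin{equation}\label{eq:hardy}
 \int_\R u^2\dd\gamma\le\int_\R(u')^2\dd\gamma\qquad(u\in C^1(\R),\ u(0)=0).
\end{equation}
The latter is the Gaussian Poincar\'e inequality, applied to the odd reflection of
$u$ from each half-line. It was used for rectified maps in \cite{BMZ}. Since $g$
is $1$-Lipschitz, it implies that $S_k^\theta\in L^2(\gamma)$ and
\begin{equation}\label{eq:Slip}
 \sum_{k\in\N}\|S_k^\theta-S_k^{\theta'}\|_{L^2(\gamma)}^2
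 \le2\|\theta-\theta'\|^2 .
\end{equation}

\subsection{Lemmas \ref{lem:ent} and \ref{lem:diag}}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
By the chain rule for relative entropy, $\KL(\pi\|\pi^\theta)$ is the sum over $k$
of the $\pi$-expected divergences between the conditional laws of $x_k$. These
laws have the Lebesgue densities $\varphi(S_k)\partial_kS_k$ and
$\varphi(S_k^\theta)\partial_kS^\theta_k$. For almost every $x_{[k-1]}$, the
increasing $C^1$ function
$u=S_k^\theta(x_{[k-1]},\cdot)\circ S_k(x_{[k-1]},\cdot)^{-1}$ belongs to
$L^2(\gamma)$, because $f\le L$. Tonelli's theorem gives
$\int u'\dd\gamma=\int zu(z)\dd\gamma(z)<\infty$. Substituting $z=S_k$, the
conditional divergence becomes
\[
 \int\Big[\frac{u^2-z^2}2-\log u'\Big]\dd\gamma(z)
 =\int\Big[\frac{(u-z)^2}2+\Psi(u')\Big]\dd\gamma(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
Let $K=L/\hat f_{k-1}\ge1$. The integrand in \eqref{eq:S} is at most $K$, so
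$\tau(S_k)=\min\{F_k,1-F_k\}\le K\tau(x_k)$. The function $\varphi\circ\Phi^{-1}$
is increasing and concave on $[0,\frac12]$ and vanishes at $0$. Hence
$\varphi(S_k)\le K\varphi(x_k)$, and
\[
 \partial_kS_k=\frac{\hat f_k}{\hat f_{k-1}}\,\frac{\varphi(x_k)}{\varphi(S_k)}
 \ge\frac{\hat f_k}L.\qedhere
\]
\end{proof}

\subsection{Prop.~\ref{prop:stab}}

\begin{proof}
We compare the formulas of Lemma~\ref{lem:ent} for $\theta$ and $\theta'$. The
quadratic terms are handled by the triangle inequality, $f\le L$ and
\eqref{eq:Slip}. For the other terms fix $k$ and put
\[
 s=\frac{\partial_kS_k^\theta}{\partial_kS_k},\qquad
 s'=\frac{\partial_kS_k^{\theta'}}{\partial_kS_k},\qquad \Delta=|Q_k-Q_k'|.
\]
Then $|\log s'-\log s|\le\Delta$ and $|s'-s|\le\Delta/\partial_kS_k$. Where
$\Delta\ge1$, this gives
\[
 \Psi(s')\le\Psi(s)+\Delta^2(1+1/\partial_kS_k).
\]
Where $\Delta<1$, we use the identity
$\Psi(s')=\Psi(s)+\Psi(s'/s)+(s-1)(s'/s-1)$ together with
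\[
 \Psi(s'/s)\le\Delta^2,\qquad|s'/s-1|\le2\Delta,\qquad
 |s-1|\le C\big(\sqrt{\Psi(s)}+\Psi(s)\big),
\]
and obtain $\Psi(s')\le C(\Psi(s)+\Delta^2)$. Finally, by Lemma~\ref{lem:diag},
\[
 \int\Delta^2\Big(1+\frac1{\partial_kS_k}\Big)\dd\pi
 =\int\Delta^2\Big(\hat f_k+\frac{\hat f_k}{\partial_kS_k}\Big)\dd\gamma
 \le2L\|Q_k-Q_k'\|^2_{L^2(\gamma)} .
\]
Summing over $k$ completes the proof.
\end{proof}

\section{Proofs of Sec.~\ref{sec:hol}}

\subsection{Lemma~\ref{lem:reg}}

\begin{proof}
Assumption~\ref{ass} and Cauchy's estimate give
\begin{equation}\label{eq:grad}
 \|\ff'(a)\|\le C(1+\|a\|)^\alpha\qquad(a\in Y).
\end{equation}
Hence $|f(x)-f(\chi(x))|\le C(1+|x|_b)^\alpha|x-\chi(x)|_b$. By the inequalities
of H\"older and Minkowski,
\[
 \|f-f\circ\chi\|_{L^2(\gamma)}\le C\|x_1-\chi(x_1)\|_{L^4(\gamma)}
 \le C\gamma(|x_1|>4R)^{1/8}\le C\delta .
\]
Using $\log y\le y-1$ twice and $h\ge\delta$, we conclude that
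\[
 \KL(\pi\|\pi^R)=\int f\log\frac fh\dd\gamma+\log\int h\dd\gamma
 \le\int\frac{(f-h)^2}h\dd\gamma\le C\delta.\qedhere
\]
\end{proof}

\subsection{Prop.~\ref{prop:hol}}

Holomorphic extensions of a real function to balls with real centres agree on
overlaps, by the identity theorem. The extensions below are therefore
single-valued.

\begin{lemma}\label{lem:quant}
There are absolute constants $c,C>0$ such that for every $s\in\R$ the function
$\Phi^{-1}$ extends holomorphically to the disc $|y-\Phi(s)|<c\tau(s)$, where
\[
 |\Phi^{-1}(y)-s|\le\frac C{1+|s|}\,\frac{|y-\Phi(s)|}{\tau(s)} .
\]
\end{lemma}

\begin{proof}
On the disc $|z-s|\le\rho=\frac1{4(1+|s|)}$ we have
$|\varphi(z)/\varphi(s)-1|\le e^{1/4}-1<\frac12$. So $\Phi$ is injective there,
and $|\Phi(z)-\Phi(s)|\ge\frac12\varphi(s)|z-s|$. By Rouch\'e's theorem its image
contains the open disc of radius $\rho\varphi(s)/2$ around $\Phi(s)$. Now apply
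\eqref{eq:mills}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:hol}]
\textbf{Step 1.} We estimate the marginal densities. For $\xi\in[-5R,5R]^\N$ let
$\mathsf h(\xi)=\delta+f(\xi)$. Apply Assumption~\ref{ass} with
$R\max\{1,5\|b\|_{\ell^1}\}$ in place of $R$. It gives
$|\mathsf h(\xi+z)|\le(L+1)\mathsf h(\xi)$ whenever $|z|_b$ is less than a fixed
multiple of $R^{-\alpha}$. Let $\eps_0$ be a small absolute constant, to be fixed
in Step 3. By the Schwarz lemma there is $c>0$ with
\begin{equation}\label{eq:rel}
 |\mathsf h(\xi+z)-\mathsf h(\xi)|\le\eps_0\,\mathsf h(\xi)\qquad
 \text{if }|z|_b<2cR^{-\alpha}.
\end{equation}
We use this $c$ in the definition of $\Omega$. Both holomorphy and \eqref{eq:rel}
pass to the integrals
$\mathsf h_k(\xi_{[k]})=\int\mathsf h(\xi_{[k]},\chi(y))\dd\gamma(y)$.

From now on let $\xi=\chi(x)\in\R^{k-1}$. For $\zeta\in\Omega$ and $t\in\R$ define
\[
 G(\zeta,t)=\mathsf h_k(\zeta,\chi(t)),\qquad
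 B(\zeta)=\int_\R G(\zeta,s)\dd\gamma(s),\qquad
 F(\zeta,t)=\int_{-\infty}^t\frac{G(\zeta,s)}{B(\zeta)}\dd\gamma(s).
\]
By \eqref{eq:rel}, $\log\mathsf h_k(\zeta,\cdot)$ has bounded oscillation on the
disc of radius $cR^{-\alpha}/b_k$ around $\chi(t)$. Since $b$ is bounded, Cauchy's
estimate and the chain rule yield
\begin{equation}\label{eq:logG}
 |\partial_t^i\log G(\zeta,t)|\le Cb_kR^{\alpha i}\qquad(1\le i\le r).
\end{equation}

\textbf{Step 2.} We bound $\sigma=\Phi^{-1}\circ F$ at $\zeta=\xi$, where it equals
$S_k^R(x,t)$. From $G/B\ge\delta/(L+1)$ we get
$\tau(\sigma)\ge\delta\tau(t)/(L+1)$, and thus $|\sigma|\le C(R+|t|)$. By
\eqref{eq:logG}, the density $G\varphi/B$ varies by at most a constant factor on
the interval of radius $1/(R^\alpha+|t|)$ around $t$. Therefore
\[
 \varphi(\sigma)\ge\frac{\min\{F,1-F\}}C
 \ge\frac{G(\xi,t)\varphi(t)}{CB(\xi)(R^\alpha+|t|)} .
\]
Since $\partial_t\sigma=G\varphi(t)/(B\varphi(\sigma))$, this and
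Lemma~\ref{lem:diag} give
\begin{equation}\label{eq:real}
 |\sigma(\xi,t)|\le C(R+|t|),\qquad
 \frac\delta{L+1}\le\partial_t\sigma(\xi,t)\le C(R^\alpha+|t|).
\end{equation}

\textbf{Step 3.} We extend $\sigma$ to $\Omega$. By \eqref{eq:rel}, each of $G$,
$B$, $F$ and $1-F$ changes by a factor $1+O(\eps_0)$ when $\xi$ is replaced by
$\zeta\in\Omega$. In this step the implied constants are absolute. By
Lemma~\ref{lem:quant}, $\sigma=\Phi^{-1}\circ F$ is well defined and smooth on
$\Omega\times\R$, it is holomorphic in $\zeta$, and
\[
 \sigma(\zeta,t)-\sigma(\xi,t)=O\Big(\frac{\eps_0}{1+|\sigma(\xi,t)|}\Big).
\]
Hence $\varphi(\sigma)$ and $\partial_t\sigma$ also change by a factor
$1+O(\eps_0)$. Put
\[
 u=\sigma-t,\qquad v=\log\partial_t\sigma=\log\frac GB+u\Big(t+\frac u2\Big),
 \qquad w=e^v-1,
\]
and fix $\eps_0$ so small that $|v(\zeta,t)-v(\xi,t)|\le\frac12$. Write
$X\lesssim y$ if $|X|\le C(R+|t|)^Cy$ on $\Omega\times\R$. By \eqref{eq:real} and
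$\log(1/\delta)=R^2$, we have $u,v,w\lesssim1$.

\textbf{Step 4.} We improve this to $u,v,w\lesssim b_k$. By Step 3 it suffices to
consider the case that $\kappa=b_kR^{\alpha+1}$ is smaller than a suitable
constant. The function $G(\zeta,\cdot)$ is locally constant outside $[-5R,5R]$, so
\eqref{eq:logG} gives $|G(\zeta,s)/B(\zeta)-1|\le C\kappa$ for all $s\in\R$.
Integrating over the half-line with endpoint $t$ that has smaller Gaussian
measure, we find $|F(\zeta,t)-\Phi(t)|\le C\kappa\tau(t)$.
Lemma~\ref{lem:quant} with $s=t$ gives $|u|\le C\kappa/(1+|t|)$, and then
$|v|+|w|\le C\kappa$, as required.

The derivatives satisfy
\[
 \partial_tu=w,\qquad\partial_tv=\partial_t\log G+u+(t+u)w,\qquad
 \partial_tw=(1+w)\partial_tv .
\]
By induction and \eqref{eq:logG} it follows that
\begin{equation}\label{eq:dv}
 \partial_t^iu,\ \partial_t^iv,\ \partial_t^iw\lesssim b_k\qquad(0\le i\le r).
\end{equation}
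In particular $\mathsf P=u(\cdot,0)$ has the asserted properties.

\textbf{Step 5.} We treat $\mathsf Q=\Xi(v)$, where $\Xi(z)=g^{-1}(e^z)$. For
$\operatorname{Re}s>\eta$ we have the holomorphic extension
\[
 g^{-1}(s)=y+\log_2(1-2^{-y}),\quad y=\frac{s-\eta}{1-\eta},\qquad
 |(g^{-1})'(s)|\le C\Big(1+\frac1{\operatorname{Re}s-\eta}\Big).
\]
On the half-strip $\operatorname{Re}z>\log(10\eta)-1$, $|\operatorname{Im}z|<1$ we
have $\operatorname{Re}e^z-\eta\ge|e^z|/6$, and hence $|\Xi'(z)|\le C(1+|e^z|)$.
By Cauchy's estimate, $\Xi',\dots,\Xi^{(r)}$ obey a bound of the same form on
\[
 \{z\in\C:\operatorname{Re}z\ge\log(10\eta)-\tfrac12,\
 |\operatorname{Im}z|\le\tfrac12\}.
\]
This convex set contains $0$ and all values of $v$. Since $\Xi(0)=0$ and
$e^v\lesssim1$, the chain rule and \eqref{eq:dv} give
$\partial_t^i\mathsf Q\lesssim b_k$ for $0\le i\le r$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:conv}}

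\subsection{Thm.~\ref{thm:conv}}

As in \cite{BCDM}, we integrate by parts at most $r$ times in each variable. As in
\cite{CCS,ZM2}, the radii in Cauchy's estimate depend on the multiindex.

\begin{proof}
Let $c_{k,\nu}$, $\nu\in\N_0^k$, be the Hermite coefficients of $Q_k^R$. The
argument for $P_k^R$ is the same, with $\nu_k=0$. Write
$I=I(\nu)=\{j<k:\nu_j\ne0\}$ and $\omega(y)=\max\{y,y^r\}$.

\textbf{Step 1.} We bound the coefficients. For $n\ge1$ and $i=\min\{n,r\}$,
Gaussian integration by parts gives
\[
 \int uH_n\dd\gamma=\sqrt{\frac{(n-i)!}{n!}}\int u^{(i)}H_{n-i}\dd\gamma,\qquad
 \sqrt{\frac{(n-i)!}{n!}}\le Cn^{-r/2}.
\]
With $\mu_j=\min\{\nu_j,r\}$ this yields
\[
 |c_{k,\nu}|\le C(1+\nu_k)^{-r/2}\,\|\partial^\mu Q_k^R\|_{L^2(\gamma)}
 \prod_{j\in I}C\nu_j^{-r/2}.
\]
For $j\in I$, the chain rule turns $\partial_{x_j}^{\mu_j}$ into a combination of
$\partial_{\zeta_j},\dots,\partial^r_{\zeta_j}$ with bounded coefficients. We apply
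Prop.~\ref{prop:hol} and Cauchy's estimate on the polydisc with radii
$cR^{-\alpha}/(2|I|b_j)$, $j\in I$. Since $C\omega(y)\le\omega(Cy)$ for $C\ge1$,
there is a constant $A\ge1$ such that
\begin{equation}\label{eq:coef}
 |c_{k,\nu}|\le CR^Cb_k(1+\nu_k)^{-r/2}
 \prod_{j\in I}\omega(A|I|R^\alpha b_j)\,\nu_j^{-r/2}.
\end{equation}

\textbf{Step 2.} We show that for every fixed $K\ge1$
\begin{equation}\label{eq:prod}
 \prod_{j\in\N}\big(1+K\omega(\lambda b_j)^p\big)=e^{o(\lambda^p)}
 \qquad\text{as }\lambda\to\infty .
\end{equation}
Indeed, $\log(1+K\omega(y)^p)\le(K+r)\log(1+y^p)$ for all $y\ge0$. Moreover
$\lambda^{-p}\sum_j\log(1+\lambda^pb_j^p)\to0$ by dominated convergence.

\textbf{Step 3.} We treat indices with $|I|\le R^2/A$. Put $\lambda=R^{2+\alpha}$.
Then $\lambda^p\le R^2$ by \eqref{eq:p}, and $e^{o(R^2)}=\eps^{-o(1)}$. Since
$rp/2>1$, \eqref{eq:prod} gives
\[
 \sum_{k,\nu}w_{k,\nu}^p\le C\prod_{j\in\N}\big(1+C\min\{1,\lambda b_j\}^p\big)
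 \le\eps^{-o(1)}.
\]
It follows that
\[
 N_\eps\le2\eps^{-p}\sum_{k,\nu}w_{k,\nu}^p\le\eps^{-p-o(1)},\qquad
 \sum_{w_{k,\nu}<\eps}w_{k,\nu}^2\le\eps^{2-p-o(1)} .
\]
Now let $|I|\le R^2/A$. Since $\omega(y)=\min\{1,y\}\max\{1,y\}^r$, the bounds
\eqref{eq:coef} and \eqref{eq:prod} imply
\[
 |c_{k,\nu}|\le CR^Cw_{k,\nu}\prod_{j\in\N}\max\{1,\lambda b_j\}^r
 \le\eps^{-o(1)}w_{k,\nu}.
\]
So the squares of the discarded coefficients of this type sum to at most
$\eps^{2-p-o(1)}$.

\textbf{Step 4.} We treat indices with $|I|=n>R^2/A$. For nonnegative numbers $y_j$
we have $\sum_{|I|=n}\prod_{j\in I}y_j\le K^{-n}\prod_j(1+Ky_j)$. With
$K=e^{A+1}$, \eqref{eq:coef} gives
\[
 \sum_{k,\nu:\,|I|=n}|c_{k,\nu}|^p\le CR^Ce^{-(A+1)n}
 \prod_{j\in\N}\big(1+CK\omega(AnR^\alpha b_j)^p\big).
\]
By \eqref{eq:p} we have $(AnR^\alpha)^p\le(An)^{p(1+\alpha/2)}\le An$. So
\eqref{eq:prod} shows that, for large $R$, the product is at most $e^n$ for all
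$n>R^2/A$. Summing over these $n$ and using $p\le1$, we get
\[
 \sum_{|I|>R^2/A}|c_{k,\nu}|^2
 \le\Big(\sum_{|I|>R^2/A}|c_{k,\nu}|^p\Big)^{2/p}
 \le\big(CR^Ce^{-R^2}\big)^{2/p}\le\eps^2
\]
for small $\eps$.

\textbf{Step 5.} Steps 3 and 4 give $\|\theta^R-\theta_\eps\|^2\le\eps^{2-p-o(1)}$.
By Prop.~\ref{prop:stab} and Lemma~\ref{lem:reg},
\[
 \KL(\pi\|\pi^{\theta_\eps})\le C\eps^2+C\|\theta^R-\theta_\eps\|^2
 \le\eps^{2-p-o(1)} .
\]
The bound on $S-S^{\theta_\eps}$ follows from Lemma~\ref{lem:ent}. For the last
assertion choose $\eps=N^{-1/p+o(1)}$ such that $N_\eps\le N$.
\end{proof}

\subsection{Cor.~\ref{cor:T}}

\begin{proof}
Choose $\kappa_j\ge1$ with $\kappa_j\to\infty$ and $\sum_j\kappa_jb_j<\infty$. The
sets
\[
 K_M=\Big\{x\in\R^\N:\sum_j\kappa_jb_j|x_j|\le M\Big\}
\]
are convex and compact for $|\cdot|_b$, and $\gamma(K_M),\pi(K_M)\to1$ as
$M\to\infty$. Let $M$ be so large that $\gamma(K_M)\ge\frac12$. In this proof
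constants may depend on $M$ and $\pi$, but not on $j$ or $k$.

\textbf{Step 1.} We bound the derivatives of $S$ on $K_M$. Since $f$ is positive
and continuous for $|\cdot|_b$, we have
$\hat f_k\ge\frac12\min_{K_{2M}}f>0$ on $K_M$. Lemma~\ref{lem:diag} gives
$\partial_kS_k\ge c$ there.

Let $j<k$ and $x\in K_M$. By symmetry we may assume $F_k\le\frac12$, so that
$|\partial_jS_k|\le C|\partial_j\log F_k|$ by \eqref{eq:mills}. Write
$F_k=A/\hat f_{k-1}$ with
$A=\int_{-\infty}^{x_k}\hat f_k(x_{[k-1]},t)\dd\gamma(t)$. Restrict this integral
to the unit interval that ends at $\min\{x_k,0\}$, and apply the lower bound on
$\hat f_k$ with $M+\sup_i\kappa_ib_i$ in place of $M$. This gives
$A\ge c\Phi(x_k)$. By \eqref{eq:grad} and $b_k|x_k|\le M$,
\[
 |\partial_jA|\le Cb_j\int_{-\infty}^{x_k}(1+b_k|t|)^\alpha\dd\gamma(t)
 \le Cb_j\Phi(x_k),\qquad|\partial_j\hat f_{k-1}|\le Cb_j .
\]
Hence $|\partial_jS_k|\le Cb_j$ on $K_M$.

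\textbf{Step 2.} Let $x,x'\in K_M$. Step 1, applied on $K_{2M}$, gives
\[
 |x_k-x_k'|\le C|S_k(x)-S_k(x')|+C\sum_{j<k}b_j|x_j-x_j'| .
\]
We multiply by $b_k$ and apply the discrete Gronwall inequality. Since $b$ is
summable, this yields
\[
 |x-x'|_b\le C|S(x)-S(x')|_b\le C\|S(x)-S(x')\|_{\ell^2}.
\]
Now take $X=T(Z)$ and $X_\eps=T^{\theta_\eps}(Z)$, so that
$S(X)=S^{\theta_\eps}(X_\eps)$. If both lie in $K_M$, then
\[
 |X-X_\eps|_b\le C\|(S^{\theta_\eps}-S)(X_\eps)\|_{\ell^2}.
\]
By Thm.~\ref{thm:conv}, $\eps^{-s}\|S^{\theta_\eps}-S\|_{\ell^2}\to0$ in
$\pi$-probability, and the law of $X_\eps$ tends to $\pi$ in total variation. Hence
for every $t>0$
\[
 \limsup_{\eps\to0}\mathbb P\big(\eps^{-s}|X-X_\eps|_b>t\big)\le2(1-\pi(K_M)).
\]
Let $M\to\infty$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:opt}}

\subsection{Thm.~\ref{thm:stat}}

\begin{proof}
We have $\log|\Theta_\eps^\circ|\le N_\eps\log(3\eps^{-3})\le\eps^{-p-o(1)}$. For
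small $\eps$ we also have $\|\theta_\eps\|\le\|\theta^R\|\le CR^C\le1/\eps$.
Rounding the coefficients of $\theta_\eps$ towards zero gives
$\theta^\circ\in\Theta^\circ_\eps$ with
$\|\theta^\circ-\theta_\eps\|^2\le N_\eps\eps^4\le\eps^2$. By
Prop.~\ref{prop:stab} and Thm.~\ref{thm:conv},
$\KL(\pi\|\pi^{\theta^\circ})\le\eps^{2-p-o(1)}$.

For the estimator we use the standard argument for finite models \cite{BC}. Let
$f_\theta$ be the density of $\pi^\theta$, let $X_1,\dots,X_n$ be the samples, and
put $A_\theta=1-\He^2(\pi,\pi^\theta)$. For each $\theta$, the random variable
$A_\theta^{-n}\prod_i\sqrt{f_\theta(X_i)/f(X_i)}$ has mean one. Summing over
$\theta$ and using Jensen's inequality, we get
\[
 \E\Big[-n\log A_{\hat\theta}
 +\frac12\sum_{i=1}^n\log\frac{f_{\hat\theta}(X_i)}{f(X_i)}\Big]
 \le\log|\Theta^\circ_\eps| .
\]
The sum does not increase if $\hat\theta$ is replaced by $\theta^\circ$. Therefore
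\[
 \E\,\He^2(\pi,\pi^{\hat\theta})
 \le\frac12\KL(\pi\|\pi^{\theta^\circ})+\frac{\log|\Theta_\eps^\circ|}n
 \le n^{-1+p/2+o(1)}.\qedhere
\]
\end{proof}

\subsection{Thm.~\ref{thm:lower}}

We use three standard facts; see, e.g., \cite[Ch.~2]{Tsy}.
\begin{enumerate}[label=(F\arabic*)]
\item Densities with values in $[\frac12,\frac32]$ satisfy
$\He^2\ge\frac1{12}\|f-f'\|^2_{L^2(\gamma)}$ and
$\KL\le2\|f-f'\|^2_{L^2(\gamma)}$.
\item Any set containing at least half of $\{\pm1\}^M$ contains at least
$\frac12e^{M/8}$ vectors whose pairwise Hamming distances are at least $M/4$. This
follows by greedy selection from Hoeffding's inequality.
\item Suppose that $\cP$ contains $K\ge16$ measures whose pairwise Hellinger
distances are at least $2\rho$. If $K>2^N$, then $\cE_N\ge\rho^2$. If the pairwise
KL divergences are at most $(\log K)/(4n)$, then $\cR_n\ge\rho^2/2$ by Fano's
inequality.
\end{enumerate}

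\begin{proof}[Proof of (i)]
Take $Y=\R$ and $\ff(a)=1+\frac12\sin a$. For $J\in\N$ and $\sigma\in\{\pm1\}^J$
let $\psi_j=\sigma_jJ^{-\beta}$ for $j\le J$, and $\psi_j=0$ otherwise. The
resulting functions $f_\sigma$ integrate to one by symmetry, and they satisfy
Assumption~\ref{ass} if $L\ge4$. With $s=J^{1-2\beta}$ and
$t=J^{-2\beta}\sigma\cdot\sigma'$, the Gaussian characteristic function gives
\[
 \|f_\sigma-f_{\sigma'}\|_{L^2(\gamma)}^2=\tfrac12e^{-s}(\sinh s-\sinh t).
\]
For distinct vectors from (F2) we have $-s\le t\le s/2$, so this quantity lies
between $cs$ and $Cs$. Now apply (F1) and (F3), with $J=100N$ for $\cE_N$ and with
$J=\lceil Cn^{1/(2\beta)}\rceil$ for $\cR_n$.
\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Step 1.} We construct many bounded trigonometric polynomials by the
random-sign method of Salem and Zygmund; see \cite{Kah}. Let $J$ be large and
$M=2^J-1$. For signs $\sigma_I$ indexed by the nonempty sets
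$I\subseteq\{1,\dots,J\}$ put
\[
 U_\sigma(y)=\frac1{C_0J\sqrt M}\sum_I\sigma_I\sin\Big(\sum_{j\in I}y_j\Big),
 \qquad y\in\R^J .
\]
The sum is $MJ$-Lipschitz for the maximum norm, and the torus has a $1/(MJ)$-net
with at most $e^{CJ^2}$ points. Apply Hoeffding's inequality at each point of the
net. For a large absolute constant $C_0$, it follows that at least half of all
$\sigma$ satisfy $\sup_{\R^J}|U_\sigma|\le1$. Let $\Sigma$ be a subset of these as
in (F2). Since $U_\sigma$ has degree one in each variable, the maximum principle,
applied in one variable at a time, gives
\begin{equation}\label{eq:bern}
 |U_\sigma(z)|\le\exp\Big(\sum_{j=1}^J|\operatorname{Im}z_j|\Big)
 \qquad(z\in\C^J,\ \sigma\in\Sigma).
\end{equation}

\textbf{Step 2.} We place these oscillations far from the origin. Take
$Y=\ell^1(\N)$ with its usual complexification, and $\psi_j=b_je_j$. Put
$\lambda=2\sqrt{\log J}$ and $\omega=\lambda(J+1)^\beta$, and define
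\[
 \ff_\sigma(a)=1+\frac12\exp\big(-\omega(1+a_1^2)^{-\alpha/2}\big)\,
 U_\sigma\Big(\frac{\lambda a_2}{b_2},\dots,\frac{\lambda a_{J+1}}{b_{J+1}}\Big).
\]
This function takes values in $[\frac12,\frac32]$ on $Y$. The associated density
$f_\sigma$ integrates to one because $U_\sigma$ is odd. Let $\|a\|\le R$ and
$\|z\|<L^{-1}R^{-\alpha}$. Then $(1+(a_1+z_1)^2)/(1+a_1^2)=1+O(1/L)$. So if $L$ is
large depending on $\alpha$,
\[
 \operatorname{Re}\big(1+(a_1+z_1)^2\big)^{-\alpha/2}
 \ge\tfrac12(1+R^2)^{-\alpha/2}\ge L^{-1}R^{-\alpha}.
\]
By \eqref{eq:bern}, the factor $U_\sigma$ is at most $e^{\omega\|z\|}$ in modulus.
Hence $|\ff_\sigma(a+z)|\le\frac32$, and Assumption~\ref{ass} holds with $L$
independent of $J$.

\textbf{Step 3.} We show that the densities are separated. The sines are
orthogonal for the uniform probability measure on the torus. For this measure and
distinct $\sigma,\sigma'\in\Sigma$, the mean square of $U_\sigma-U_{\sigma'}$ is
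therefore at least $cJ^{-2}$. Under $\gamma$, the image of $\lambda x_j$ on the
circle has, relative to the uniform measure, the density
\[
 1+2\sum_{l\ge1}e^{-\lambda^2l^2/2}\cos(ly)\ge1-4J^{-2}.
\]
For large $J$, the joint density of $J$ such variables is thus at least
$\frac12$. Recall that $b_1=1$, and integrate in $x_1$ only over $[t_0,t_0+1]$,
where $t_0=\omega^{1/(2+\alpha)}$. For any $\vartheta'$ with
$\frac{2\beta}{2+\alpha}<\vartheta'<\vartheta$ and large $J$ we obtain
\[
 \|f_\sigma-f_{\sigma'}\|^2_{L^2(\gamma)}
 \ge cJ^{-2}\exp\big(-C\omega^{2/(2+\alpha)}\big)\ge\exp(-J^{\vartheta'}).
\]
We have $|\Sigma|\ge\frac12e^{M/8}$, and all pairwise KL divergences are at most
$2$. Choose the least $J$ with $M\ge100N$ for $\cE_N$, and the least $J$ with
$M\ge100n$ for $\cR_n$. Then $J\le C\log N$ or $J\le C\log n$, respectively, and
(F1) and (F3) give the claim.
\end{proof}

\end{document}
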